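\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,parskip}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{Infinitely many solutions of nonhomogeneous elliptic problems with critical Sobolev exponent in arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the nonhomogeneous critical problem
\[
-\De u=|u|^{2^*-2}u+f\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
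\]
where $\Om$ is any smooth bounded domain in $\R^N$ and $2^*=\frac{2N}{N-2}$. For $N\ge4$ we prove that there are infinitely many solutions for every small $f\not\equiv0$ in $L^s(\Om)$, $N<s<\infty$. This includes convex domains, where $f\equiv0$ admits only the zero solution. We then drop the smallness condition and obtain infinitely many solutions for all $f$ in an open dense subset of $L^s(\Om)$, or in a dense $G_\de$ subset if $N=3$. No symmetry, topological or sign condition is imposed on $\Om$ or $f$.

\medskip
\noindent\textbf{Key words:} critical problems, nonhomogeneous equations, sign-changing solutions, closed geodesics.

\medskip
\noindent\textit{Mathematics Subject Classification: 35A15, 35B33, 35J20, 35J61.}
\end{abstract}

\section{Introduction}
Let $\Om\subset\R^N$, $N\ge3$, be a smooth bounded domain. A classical theorem of Tarantello \cite{Ta} states that the problem
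\[
(P_f)\qquad\qquad -\De u=|u|^{2^*-2}u+f\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om
\]
has at least two solutions when $f\not\equiv0$ is small in $H^{-1}$. If $f\equiv0$ and $\Om$ is strictly star-shaped, the Poho\v zaev identity leaves only $u=0$. This raises two questions. How many solutions does a forcing term create? Are there any solutions when the forcing term is large?

Following Coron \cite{Co} and Bahri and Coron \cite{BC}, most work on the first question draws additional solutions from the shape of $\Om$. Rey \cite{Re} related their number to the category of $\Om$. Clapp, del Pino and Musso \cite{CDM} and He and Yang \cite{HY} used small holes, and Clapp, Kavian and Ruf \cite{CKR} used symmetries. For the Choquard analogue of $(P_f)$, Shen, Gao and Yang \cite{SGY} found two solutions. Goel and Sreenadh \cite{GS}, whose paper is our starting point, found four positive solutions in annular domains with a small hole.

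The result closest to ours is due to Musso \cite{Mu}. For the forcing term $\e f$ with $f\ge0$ and $\e\to0$, she constructed solutions which blow up like one of the sign-changing entire solutions of del Pino, Musso, Pacard and Pistoia \cite{DMPP}. The admissible range of $\e$ depends on the entire solution chosen, so this does not give infinitely many solutions for a fixed forcing term.

Much more is known for the subcritical nonlinearity $|u|^{p-1}u$. After the work of Bahri and Berestycki \cite{BB} and Struwe \cite{St}, Bahri and Lions \cite{BL} obtained infinitely many solutions for every $f$ when $p<\frac N{N-2}$. Bahri \cite{Ba} did so for generic $f$ and all subcritical $p$. These proofs rely on compactness and on the infinitely many solutions of the unforced problem. At the critical exponent compactness fails, and those solutions need not exist.

In this article we show that infinite multiplicity nevertheless holds at the critical exponent, in every domain. We first minimize a reduced energy over the conformal orbit of one entire solution from \cite{DMPP}. As in \cite{Mu}, this uses the nondegeneracy theorem of Musso and Wei \cite{MW}, and it gives a solution $u_0$. In part of $\Om$, the metric $|u_0|^{4/(N-2)}dx^2$ is close to a metric with a nondegenerate family of closed geodesics (Lemma \ref{lemQ}). Keeping $f$ fixed, we then attach $k$ negative bubbles to $u_0$ near one of these geodesics, for every large $k$. For large $f$ we need a second mechanism: a fine lattice of bubbles cancels the forcing term up to a uniformly small error (Lemma \ref{lemscreen}).

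Rings of negative bubbles on a positive background come from \cite{DMPP}, where the configuration is symmetric. The use of $k$ as the large parameter goes back to Wei and Yan \cite{WY}. Rings without symmetry were treated for Schr\"odinger equations in \cite{DWY}, and a single negative bubble was glued to a positive solution in \cite{RV}. Our main results are the following.

\begin{Theorem}\label{thm1}
Let $N\ge4$, $N<s<\infty$ and $M_0>0$. There exists $e^*>0$ such that $(P_f)$ has infinitely many sign-changing solutions whenever $\|f\|_{L^s}\le M_0$ and $0<\|f\|_{H^{-1}}<e^*$.
\end{Theorem}

\begin{Theorem}\label{thm2}
Let $\mathcal X$ be either $L^s(\Om)$ with $N<s<\infty$, or the space of continuous functions on $\overline\Om$ vanishing on $\pa\Om$, with the supremum norm.
\begin{itemize}
\item[(i)] If $N\ge4$, then for all $f$ in an open dense subset of $\mathcal X$, problem $(P_f)$ has a sequence of solutions which is unbounded in $H_0^1(\Om)$.
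\item[(ii)] If $N=3$, then $(P_f)$ is solvable for all $f$ in an open dense subset of $\mathcal X$, and has an unbounded sequence of solutions for all $f$ in a dense $G_\de$ subset.
\end{itemize}
\end{Theorem}

The proof of Theorem \ref{thm1} yields an unbounded sequence of solutions provided $u_0$ is an isolated solution. We do not settle whether Theorem \ref{thm1} holds for $N=3$, or whether $(P_f)$ is solvable for every large $f$. The Choquard equation is not treated here.

Section 2 fixes the framework and constructs the closed geodesics. Section 3 produces $u_0$. Section 4 contains the estimates for chains of bubbles, and Section 5 solves the resulting finite dimensional problem. Section 6 deals with large $f$ and completes the proofs of both theorems.

\section{Variational framework and preliminary results}
\textbf{Notations:} We put $\nu=N-2$, $p=2^*-1$, $g(t)=|t|^{p-1}t$ and $\omega=|\mathbb S^{N-1}|$. We regard $H^1_0(\Om)$ as a subspace of $D=D^{1,2}(\R^N)$, with norm $\|u\|=\|\na u\|_{L^2}$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Until Section 6 we assume $N\ge4$ and $f\in L^s(\Om)$ with $s>N$.

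The solutions of $(P_f)$ are the critical points in $H_0^1(\Om)$ of the $C^2$ functional
\[
\J_f(u)=\frac12\|u\|^2-\frac1{2^*}\int|u|^{2^*}dx-\int fu\,dx .
\]
By \cite{BK} and elliptic regularity they lie in $W^{2,s}(\Om)\subset C^1(\overline\Om)$. For the same reason, a sequence $u_n$ which converges in $H^1$, with $\De u_n+g(u_n)$ bounded in $L^s$, converges in $C^1$. This holds locally, and up to the boundary under the Dirichlet condition.

A M\"obius transformation $T$ with conformal factor $|T'|$ acts on $D$ by $T^*u=|T'|^{\nu/2}u\circ T$. This action preserves $\|\cdot\|$ and $\J_0$. Let
\[
U(x)=c_N(1+|x|^2)^{-\nu/2},\qquad c_N=(N\nu)^{\nu/4},\qquad U_{\de,X}(x)=\de^{-\nu/2}U\big((x-X)/\de\big),
\]
so that $-\De U=U^p$. The bounded solutions of
\begin{equation}\label{lin}
-\De\psi=pU^{p-1}\psi\quad\text{in }\R^N
\end{equation}
are spanned by $\psi_0=\frac\nu2U+x\cdot\na U$ and $\psi_l=\pa_lU$, $1\le l\le N$ (see \cite{BE}). The same is true for solutions of logarithmic growth. Indeed, their radial part is a multiple of $\psi_0$, and a component of spherical degree $l\ge1$ either decays or grows like $|x|^l$.

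We use the following result. Parts (a) and (b) come from the construction in \cite{DMPP}, which is recalled in \cite{MW}, and (c) is the main theorem of \cite{MW}.

\begin{Proposition}\label{propMW}
Let $N\ge4$. Along a sequence of integers $m\to\infty$ there are solutions $Q_m\in D$ of $-\De Q_m=g(Q_m)$ with the following properties.
\begin{itemize}
\item[(a)] For some $\mu\asymp m^{-2}$ and $\xi_j=\sqrt{1-\mu^2}\,(e^{2\pi ij/m},0)\in\mathbb C\times\R^{N-2}$,
\[
\Big|Q_m-U+\sum_{j=1}^mU_{\mu,\xi_j}\Big|\le o(1)\Big(U+\sum_{j=1}^mU_{\mu,\xi_j}\Big).
\]
\item[(b)] $Q_m$ is even in $x_2,\dots,x_N$. It is invariant under the Kelvin transform and under the rotation by $2\pi/m$ in the $(x_1,x_2)$-plane.
\item[(c)] The kernel of $\J_0''(Q_m)$ is spanned by the $3N$ derivatives of $Q_m$ along dilations, translations, the special conformal transformations in the directions $x_1,x_2$, and the rotations in the coordinate planes containing $x_1$ or $x_2$.
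\end{itemize}
\end{Proposition}

Write $x=(t,x')\in\R\times\R^{N-1}$, $r=|x'|$ and $\Sigma=\{t=0,\ r=1\}$. Part (ii) of the next lemma says that the great circles of $\Sigma$ form a nondegenerate family of closed geodesics of $Q^{4/\nu}dx^2$.

\begin{Lemma}\label{lemQ}
There is a sign-changing solution $Q=Q(t,r)\in D$ of $-\De Q=g(Q)$, even in $t$, such that:
\begin{itemize}
\item[(i)] The kernel of $\J_0''(Q)$ is the tangent space at $Q$ to $\M=\{T^*Q: T\text{ M\"obius}\}$.
\item[(ii)] $Q>0$ on $\Sigma$, and $L=\log(rQ^{2/\nu})$ has a critical point at $(0,1)$. The numbers $\kappa_1=-L_{tt}(0,1)$ and $\kappa_2=-L_{rr}(0,1)$ lie in $(0,4)\setminus\{1\}$.
\item[(iii)] There is a M\"obius transformation $T_0$ with $T_0^*Q=Q$ and $T_0\Sigma\cap\Sigma=\emptyset$.
\end{itemize}
\end{Lemma}
\begin{proof}
\textbf{Step 1: symmetry.} Transport $Q_m$ to $\mathbb S^N$, with coordinates $y_1,\dots,y_{N+1}$ and $y_l=2x_l/(1+|x|^2)$ for $l\le N$. It is even in $y_2,\dots,y_{N+1}$. Fix $3\le l\le N$ and $3\le a\le N+1$ with $a\ne l$. By (c), the elements of the kernel which are odd in $y_l$ and invariant under the rotation by $2\pi/m$ form a line. This line contains the derivative of $Q_m$ along the conformal flow of $\na y_l$. That derivative is even in $y_a$, and it is nonzero because the flow is noncompact. The line also contains the derivative along the rotations of the $(y_l,y_a)$-plane, which is odd in $y_a$ and must therefore vanish. Thus $Q_m$ is invariant under $O(N-1)$ acting on $(y_3,\dots,y_{N+1})$.

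Project stereographically from $(-1,0,\dots,0)$, and dilate so that the image $q_m$ of $-Q_m$ satisfies $q_m(0)=U(0)$. Then $q_m=q_m(t,r)$ is even in $t$. The dilation factor is $\asymp m^2$, and the neighbouring bubbles are centred at $(1+o(1))jRe_1$ with $R\asymp m$. Put $\psi=q_m-U$ and $B=B_{R/2}(0)$. By (a), $|\psi|\lesssim U$ in $B$ and $\psi\to0$ locally uniformly. Moreover, along a subsequence,
\begin{equation}\label{far}
R^\nu\psi(Rx)\to c_N\sum_{j\ne0}|x-je_1|^{-\nu}-\text{const}\quad\text{uniformly on }|x|=\tfrac12 .
\end{equation}
The quadratic Taylor term of this limit at $0$ is $c(Nt^2-|x|^2)$ with $c>0$.

\textbf{Step 2: the leading term of $\psi$.} In $B$ we have $-\De\psi=V_m\psi$, where $|V_m|\lesssim(1+|x|)^{-4}$ and $V_m\to pU^{p-1}$ in $C^1_{\rm loc}$. Let $M=\sup_B|\psi|/(1+|x|^2)$, let $\Gamma$ be the fundamental solution of $-\De$, and write
\[
\psi(x)=H(x)+\int_B\big(\Gamma(x-z)-\Gamma(z)\big)V_m(z)\psi(z)\,dz .
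\]
The integral is $O(M\log(2+|x|))$. The function $H$ is harmonic and even, and $H(0)=0$. Its boundary values are controlled by \eqref{far}, so
\[
|\psi(x)|\lesssim\big(R^{-N}+MR^{-2}\log R\big)|x|^2+M\log(2+|x|)\quad\text{in }B.
\]
Suppose $R^NM\to\infty$ along a subsequence. Then the supremum defining $M$ is attained in a fixed ball, and $\psi/M$ subconverges to a nonzero even solution of \eqref{lin} of logarithmic growth which vanishes at $0$. No such solution exists, so $M\lesssim R^{-N}$.

Now \eqref{far} gives $R^NH\to c(Nt^2-|x|^2)$ locally. Hence $R^N\psi$ subconverges in $C^2_{\rm loc}$ to an even solution $Z$ of \eqref{lin} with $Z(0)=0$ and $Z=c(Nt^2-|x|^2)+O(\log(2+|x|))$. All other spherical components of $Z$ vanish, for the reason just used. Therefore
\[
Z=Uv,\qquad v=\beta(\vartheta)\Big(\frac{Nt^2}{|x|^2}-1\Big),\qquad |x|=\tan\frac\vartheta2,
\]
with $\beta\not\equiv0$. On the sphere, \eqref{lin} reads $\De v+Nv=0$, that is,
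\[
(\sin^{N-1}\!\vartheta\,\beta')'=\sin^{N-1}\!\vartheta\,\big(2N\sin^{-2}\vartheta-N\big)\beta .
\]
Since $\beta$ behaves like a nonzero multiple of $\vartheta^2$ at $0$, $|\beta|$ is increasing. So $\beta_0:=\beta(\pi/2)\ne0$, and $\beta''(\pi/2)=N\beta_0$.

\textbf{Step 3: the geodesics.} Give the half-plane the hyperbolic metric $(dt^2+dr^2)/r^2$, and let $d_H$ be the distance from $(0,1)$. With $\e=2R^{-N}/\nu$ we have, in $C^2$ near $(0,1)$,
\[
\log(rq_m^{2/\nu})=\text{const}-\log\cosh d_H+\e v+o(\e).
\]
The hyperbolic Hessian of $v$ at $(0,1)$ is diagonal, with entries $v_{tt}-v_r=2N\beta_0$ and $(r\pa_r)^2v=-N\beta_0$. The Hessian of $\log\cosh d_H$ is the identity up to $O(d_H^2)$. So there is a critical point $(0,1+O(\e))$ at which minus the Hessian has eigenvalues
\[
\kappa_1=1-2N\beta_0\e+o(\e),\qquad\kappa_2=1+N\beta_0\e+o(\e).
\]
Fix $m$ large, and let $Q$ be the dilate of $q_m$ for which this point is $(0,1)$. This gives (ii), and (i) follows from (c). On $\mathbb S^N$, the set $\Sigma$ lies within $O(m^{-2})$ of $(1,0,\dots,0)$, so the rotation by $2\pi/m$ gives (iii).
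\end{proof}

We fix $Q$ and a compact $O(N-1)$-invariant neighbourhood $\V$ of $\Sigma$ such that $Q>0$ on $\V$ and $T_0\V\cap\V=\emptyset$.

Let $u_0$ solve $(P_f)$. Let $Y=(Y_1,\dots,Y_n)$ be linearly independent bounded functions such that $\J_f''(u_0)$ is nondegenerate on $\{\varphi\in H_0^1(\Om):\int\varphi Y=0\}$. For small $y\in\R^n$, the implicit function theorem gives $u_y$ near $u_0$ and $b(y)\in\R^n$ with
\begin{equation}\label{uy}
-\De u_y=g(u_y)+f+b(y)\cdot Y,\qquad\int(u_y-u_0)Y=y .
\end{equation}
The function $\Theta(y)=\J_f(u_y)$ satisfies $\na\Theta=b$.

\begin{Definition}
The solution $u_0$ is of \emph{minimum type} if $Y$ can be chosen so that $\Theta$ has a strict local minimum at $0$. We allow $n=0$, so every nondegenerate solution is of minimum type.
\end{Definition}

\section{Existence of a first sign-changing solution}
On the sphere $Q$ is of class $C^3$, and $T^*Q\rightharpoonup0$ as $T$ leaves compact sets. Hence $\M$ is a closed $C^2$ submanifold of $D$. By homogeneity it has a tubular neighbourhood of fixed radius, with a $C^1$ nearest point projection $\pi$.

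Let $P$ and $\Pi_q$ be the orthogonal projections of $D$ onto $H_0^1(\Om)$ and $T_q\M$. Put
\[
X_q=H_0^1(\Om)\cap\ker\Pi_q,\qquad\tau(q)=\|q-Pq\|,\qquad\M_\eta=\{q\in\M:\tau(q)\le\eta\}.
\]
Every $q\in\M$ has the form $q=\de^{-\nu/2}(O^*Q)((\cdot-x_0)/\de)$, where $O$ is an isometry of $\mathbb S^N$. We claim that
\begin{equation}\label{conc}
\operatorname{dist}(x_0,\R^N\setminus\Om)/\de\to\infty\quad\text{as }\eta\to0,\text{ uniformly on }\M_\eta .
\end{equation}
Indeed, if this ratio is bounded, the complement of $(\Om-x_0)/\de$ contains a ball of fixed radius at bounded distance from $0$. By unique continuation and compactness, the $L^{2^*}$ norm of $O^*Q$ on that ball is bounded below. Then so is $\tau(q)$.

\begin{Lemma}\label{lemred}
Let $\eta$ be small and $\|f\|_{H^{-1}}\le\eta$. For $q\in\M_\eta$ there is $u^f_q\in H_0^1(\Om)$, of class $C^1$ in $q$, such that $\Pi_q(u^f_q-q)=0$, $\J_f'(u^f_q)$ vanishes on $X_q$, and $\J_f''(u_q^f)$ is nondegenerate on $X_q$. It satisfies
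\begin{equation}\label{est}
\|u^f_q-Pq\|\le o_\eta(1)\tau(q)+C\|f\|_{H^{-1}} .
\end{equation}
For every $u\in H_0^1(\Om)$ within a fixed small distance of $q$,
\begin{equation}\label{stab}
\|u-u^f_q\|\lesssim\|\J_f'(u)|_{X_q}\|+\|\Pi_q(u-q)\| .
\end{equation}
If $q$ is a critical point of $\Upsilon_f(q):=\J_f(u_q^f)$, then $u^f_q$ solves $(P_f)$.
\end{Lemma}
\begin{proof}
Define $\mathcal N:D\to D$ by $\mathcal N(u)=(-\De)^{-1}g(u)$. The operator $K=\mathcal N'(q)$ is compact and selfadjoint. By \eqref{conc} and the compactness of $O(N+1)$, the operators $(1-P)K$ and $(1-P)\Pi_q$, and hence their adjoints, have norm $o_\eta(1)$.

Let $\theta=q-Pq$, and let $w\in H_0^1(\Om)$ solve $-\De w=f$. Writing $u=Pq+v$, we must find $(v,Z)\in D\times T_q\M$ with
\[
v-P\big(\mathcal N(q-\theta+v)-\mathcal N(q)\big)-PZ=w,\qquad\Pi_q(v-\theta)=0 .
\]
The first equation forces $v\in H_0^1(\Om)$. For small $v$, the derivative of the left sides is close to $(v,Z)\mapsto(v-Kv-Z,\Pi_qv)$. This map is invertible by Lemma \ref{lemQ}(i), uniformly in $q$ by homogeneity. At $(0,0)$ the left sides are $o_\eta(1)\tau(q)$, since $\theta=(1-P)\theta$. The contraction principle now gives $u^f_q$ with the stated properties.

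Finally, $\pi(u^f_q)=q$. So $X_q$ and the range of $\pa_qu^f_q$ together span $H_0^1(\Om)$, which proves the last assertion.
\end{proof}

Since $\J_0'(q)=0$ and $\|K\theta\|=o_\eta(1)\tau(q)$, Taylor's formula and \eqref{est} give, for small $\eta$,
\begin{equation}\label{low}
\Upsilon_0(q)\ge\J_0(Q)+\tfrac14\tau(q)^2 .
\end{equation}

\begin{Lemma}\label{lemmin}
Fix a small $\eta$. If $f\not\equiv0$ and $\|f\|_{H^{-1}}$ is small enough, then $\Upsilon_f$ attains its infimum over $\M_\eta$ at a point with $\tau<\eta$.
\end{Lemma}
\begin{proof}
Let $u_*\ne0$ be the solution which minimizes $\J_f$ in a small ball around $0$. Put $\Upsilon_\infty=\J_0(Q)+\J_f(u_*)\le\J_0(Q)$. By \eqref{stab}, $|\Upsilon_f-\Upsilon_0|\lesssim\|f\|_{H^{-1}}$. So \eqref{low} gives $\Upsilon_f>\Upsilon_\infty$ on $\{\tau=\eta\}$. It remains to prove two claims.

\textbf{Claim 1:} if $q_n\in\M_\eta$ leaves every compact set, then $\liminf\Upsilon_f(q_n)\ge\Upsilon_\infty$.

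Both $q_n$ and all bounded sequences in $T_{q_n}\M$ tend weakly to $0$. So a weak limit of $u^0_{q_n}$ solves $(P_0)$ and has norm $O(\eta)$, and therefore vanishes. By the Brezis--Lieb splitting of $g$ and by \eqref{stab}, $\|u^f_{q_n}-u_*-u^0_{q_n}\|\to0$. Hence $\Upsilon_f(q_n)=\J_f(u_*)+\Upsilon_0(q_n)+o(1)$, and \eqref{low} proves the claim.

\textbf{Claim 2:} $\inf\Upsilon_f<\Upsilon_\infty$.

We adapt the expansion in \cite{BN,Ta}. Choose $x_0$ with $u_*(x_0)\ne0$. For $\widehat Q\in\M$, the integral $a=\int g(\widehat Q)$ is a positive multiple of $\lim_{|x|\to\infty}|x|^\nu\widehat Q(x)$. As $Q$ changes sign, we can arrange that $a\,u_*(x_0)>0$.

Let $q=\de^{-\nu/2}\widehat Q((\cdot-x_0)/\de)$ with $\de\to0$, and let $u=u_*+Pq$. Then $|Pq|\lesssim U_{\de,x_0}$ and $\tau(q)+\|\Pi_qu_*\|\lesssim\de^{\nu/2}$. The quantity $|g(\alpha+\beta)-g(\alpha)-g(\beta)|$ is $\lesssim|\alpha\beta|^{p/2}$ if $p\le2$, and $\lesssim|\alpha\beta|(|\alpha|+|\beta|)^{p-2}$ if $p>2$. Taking $L^{2N/(N+2)}$ norms gives
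\[
\|\J_f'(u)\|\lesssim\de^{\nu/2}+\de^{(N+2)/4}|\log\de|=o(\de^{\nu/4}).
\]
So $\Upsilon_f(q)=\J_f(u)+o(\de^{\nu/2})$ by \eqref{stab}. Since $2^*\le4$,
\[
\big||\alpha+\beta|^{2^*}-|\alpha|^{2^*}-|\beta|^{2^*}-2^*g(\alpha)\beta-2^*g(\beta)\alpha\big|\lesssim|\alpha\beta|^{2^*/2}.
\]
Using the equation for $u_*$ and dominated convergence, we obtain
\begin{align*}
\J_f(u)&=\J_f(u_*)+\J_0(Pq)-\int g(Pq)u_*+O(\de^{N/2}|\log\de|)\\
&=\Upsilon_\infty-\big(a\,u_*(x_0)+o(1)\big)\de^{\nu/2}.
\end{align*}
This proves the claim.
\end{proof}

\begin{Proposition}\label{propfirst}
Given $\eta_0,M_0>0$, there is $e^*>0$ with the following property. If $\|f\|_{L^s}\le M_0$ and $0<\|f\|_{H^{-1}}<e^*$, then there are a sign-changing solution $u_0$ of $(P_f)$ and a M\"obius transformation $T$ with
\begin{equation}\label{close}
T\V\subset\Om,\qquad\|T^*u_0-Q\|_{C^1(\V)}<\eta_0 .
\end{equation}
If $u_0$ is an isolated solution, it is of minimum type.
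\end{Proposition}
\begin{proof}
Let $q_0$ be a minimizer from Lemma \ref{lemmin}, with parameters $(O,x_0,\de)$, and put $u_0=u^f_{q_0}$. The function $\tilde u=\de^{\nu/2}u_0(x_0+\de\,\cdot)$ is $O(\eta)$-close to $O^*Q$ in $D$, so it changes sign. By \eqref{conc}, as $\eta\to0$ its domain exhausts $\R^N$, and
\[
\|\De\tilde u+g(\tilde u)\|_{L^s}\le\de^{\frac{N+2}2-\frac Ns}M_0\to0 .
\]
Hence $\tilde u-O^*Q\to0$ in $C^1_{\rm loc}$. The sets $O^{-1}\V$ and $O^{-1}T_0\V$ are a fixed spherical distance apart, so one of them lies in a fixed ball of $\R^N$. Since $T_0^*Q=Q$, this gives \eqref{close} for small $\eta$. We fix such an $\eta$ and take $e^*$ from Lemma \ref{lemmin}.

Let $Y_i=-\De Z_i=g'(q_0)Z_i$, where $(Z_i)$ is a basis of $T_{q_0}\M$, and define $u_y$ by \eqref{uy}. For $q=\pi(u_y)$ we have $\|\Pi_q-\Pi_{q_0}\|\lesssim|y|$. So $\|\J_f'(u_y)|_{X_q}\|\lesssim|y||\na\Theta(y)|$. Since $u_y-u^f_q\in X_q$, estimate \eqref{stab} yields
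\begin{equation}\label{ineq}
\Theta(0)\le\Upsilon_f(q)\le\Theta(y)+C|y|^2|\na\Theta(y)|^2 .
\end{equation}
Let $h=((\Theta(0)-\Theta)^+)^{1/2}$. By \eqref{ineq}, $|\na h(y)|\ge c/|y|$ wherever $h(y)>0$.

Suppose $h(y_n)>0$ with $y_n\to0$, and let $\e_n=\max_{|y|\le2|y_n|}h\to0$. The function $h-\e_n|y-y_n|^2/|y_n|^2$ has a positive interior maximum in $B_{|y_n|}(y_n)$. At that point $c/(2|y_n|)\le|\na h|\le2\e_n/|y_n|$, which is false for large $n$. So $0$ is a local minimum of $\Theta$. It is strict if $u_0$ is isolated.
\end{proof}

\section{Asymptotic estimates and finite dimensional reduction}
Let $u_0$ be of minimum type. Fix a small $r_0$ such that, for $|y|\le r_0$, the linearization of \eqref{uy} is invertible, and $\Theta(y)>\Theta(0)$ if $y\neq0$.

Let $\ell_m=2|\sin(\pi m/k)|$. We consider points $X_j$ in a fixed compact subset of $\Om$ and numbers $\La_j>0$, indexed by $j\in\mathbb Z/k\mathbb Z$, with
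\begin{equation}\label{adm}
|X_i-X_j|\asymp\ell_{i-j},\qquad\La_j\asymp k^{-\nu}.
\end{equation}
All estimates below are uniform in these parameters and in $y$ as $k\to\infty$. Define $\de_j\asymp k^{-2}$ by $c_N\de_j^{\nu/2}=\La_j$. Let $\chi_0\in C_c^\infty(\Om)$ equal $1$ near the compact set, and put
\[
U_j=U_{\de_j,X_j},\qquad W=u_y-\chi_0\sum_jU_j,\qquad S_0=\De W+g(W)+f+b(y)\cdot Y .
\]
With $\rho(x)=k^{-2}+\min_j|x-X_j|$, we use the weights
\[
\Phi=\frac1k+\frac1{k^2\rho},\qquad\Psi_1=\frac{\mathbf 1_{\{\rho\le1/k\}}}{(k\rho)^4},\qquad\Psi_2=\frac{\mathbf 1_{\{\rho>1/k\}}}{k\rho},\qquad\Psi=\Psi_1+\Psi_2 .
\]
Let $G$ be the Green operator of $-\De$ in $\Om$. The hypothesis $N\ge4$ enters through the convergence of $\sum m^{-\nu}$.

\begin{Lemma}\label{lempot}
The following estimates hold:
\begin{itemize}
\item[(i)] $|S_0|\lesssim\Psi$ and $|g'(W)|\lesssim1+\Psi_1$.
\item[(ii)] $\int\Psi_1=o(1/k)$, $G\Psi_1\lesssim\Phi^{3/2}$ and $G\Psi\lesssim\Phi$.
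\item[(iii)] If $|S|\le\Psi$ and $c>0$ is fixed, then $\na GS=o(1)$ uniformly on $\{\rho\ge c/k\}$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) We have $S_0=g(W)-g(u_y)+\chi_0\sum U_j^p+O(1/k)$. Where $\rho\le1/k$ and $X_i$ is the nearest centre, $U_i\asymp(k\rho)^{-\nu}$ and $\sum_{j\ne i}U_j\lesssim1$. There $S_0$ and $g'(W)$ are $O(U_i^{p-1})=O(\Psi_1)$. Where $\rho>1/k$, we have $\sum U_j\lesssim(k\rho)^{1-\nu}\le\Psi_2$.

(ii) Since $k^2\rho\ge1$,
\[
\Psi_1\le\sum_jk^{-3}\big(k^{-2}+|x-X_j|\big)^{-7/2}\mathbf 1_{B_{1/k}(X_j)} .
\]
As $2<7/2<N$, each term has Newtonian potential $\lesssim(k^2\rho)^{-3/2}$ and integral $\lesssim k^{-3/2-\nu}$. Use the first bound for the boundedly many centres within $2/k$ of $x$, and the second for the others. This gives $G\Psi_1\lesssim(k^2\rho)^{-3/2}+k^{-3/2}$. The centres lie on a curve of bounded length, so $1/\rho$ is bounded in $L^a$ for $N/2<a<N-1$. Hence $G\Psi_2\lesssim1/k$.

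(iii) The gradient of the Green function is $O(|x-z|^{1-N})$. The part of $\Psi_1$ within $c/(2k)$ of $x$ is bounded and contributes $O(1/k)$. The rest contributes $\lesssim k^{-3/2-\nu}\sum_{m\ge1}(m/k)^{1-N}\lesssim k^{-1/2}$. Finally, $\Psi_2\to0$ in $L^{2N}$.
\end{proof}

Let $Z_l=\chi\psi_l$ for $0\le l\le N$, where $0\le\chi\in C_c^\infty(B_1)$ is radial and nonzero. The matrix $(\int Z_l\psi_{l'})$ is diagonal and invertible. Put $Z_{il}=\de_i^{-2}Z_l((\cdot-X_i)/\de_i)$.

\begin{Lemma}\label{lemlin}
For large $k$, the problem
\begin{gather*}
-\De\varphi-g'(W)\varphi=S+b\cdot Y+\sum_{i,l}c_{il}Z_{il},\qquad\varphi\in H_0^1(\Om),\\
\int\varphi Y=\beta,\qquad\int\varphi(X_i+\de_i\xi)Z_l(\xi)\,d\xi=\gamma_{il}
\end{gather*}
has a unique solution $(\varphi,b,c)$ for all bounded data $(S,\beta,\gamma)$, and
\[
\|\varphi/\Phi\|_\infty+k|b|+\max|c_{il}|\lesssim\|S/\Psi\|_\infty+k|\beta|+\max|\gamma_{il}| .
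\]
\end{Lemma}
\begin{proof}
By the Fredholm alternative it suffices to prove the estimate. Suppose that along a sequence $k\to\infty$ the left side equals $1$ and the right side tends to $0$. We pass to subsequences freely, and assume that $y$ converges. Let
\[
\varphi_1=G\big(\mathbf 1_{\{\rho>1/k\}}g'(W)\varphi+b\cdot Y\big).
\]
Since $\sum|Z_{il}|\lesssim\Psi_1$, Lemma \ref{lempot} gives $|\varphi-\varphi_1|\le C\Phi^{3/2}+o(1)\Phi$ and $k(\varphi-\varphi_1)\to0$ in $L^1$.

The functions $k\De\varphi_1$ are uniformly bounded. So $k\varphi_1\to\varphi_\infty$ uniformly and $kb\to b_\infty$, where
\[
-\De\varphi_\infty=g'(u_y)\varphi_\infty+b_\infty\cdot Y,\qquad\int\varphi_\infty Y=0 .
\]
Thus $\varphi_\infty=0$ and $b_\infty=0$. Consequently
\begin{equation}\label{decay}
|\varphi|\le C\Phi^{3/2}+o(1)\Phi .
\end{equation}
For any choice of indices $i=i(k)$, the functions $\varphi(X_i+\de_i\,\cdot)$ converge locally to a function $\hat\varphi$ with
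\[
-\De\hat\varphi-pU^{p-1}\hat\varphi=\sum_l\hat c_lZ_l,\qquad\int\hat\varphi Z_l=0,\qquad|\hat\varphi|\lesssim(1+|\xi|)^{-3/2},
\]
where $\hat c_l=\lim c_{il}$. Testing with the $\psi_l$ gives $\hat c=0$, and then $\hat\varphi=0$. So $\max|c_{il}|\to0$, and $\varphi/\Phi\to0$ uniformly on $\{k^2\rho\le R\}$ for each $R$. Together with \eqref{decay} this gives $\|\varphi/\Phi\|_\infty\to0$, a contradiction.
\end{proof}

\begin{Lemma}\label{lemnonlin}
For large $k$ there are $u=W+\varphi\in H_0^1(\Om)$, $b$ and $c$, of class $C^1$ in $(y,\La,X)$, such that
\begin{gather}
-\De u-g(u)-f=b\cdot Y+\sum_{i,l}c_{il}Z_{il},\label{proj}\\
\int(u-u_0)Y=y,\qquad\int\big(\de_i^{\nu/2}u(X_i+\de_i\xi)+U(\xi)\big)Z_l(\xi)\,d\xi=0 .\label{cons}
\end{gather}
Moreover $|\varphi|\lesssim\Phi$, $|\De\varphi|\lesssim\Psi$ and $|b-b(y)|\lesssim1/k$.
\end{Lemma}
\begin{proof}
This is the problem of Lemma \ref{lemlin} for $(\varphi,b-b(y),c)$, with $k|\beta|+\max|\gamma_{il}|\lesssim1$ and
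\[
S=S_0+g(W+\varphi)-g(W)-g'(W)\varphi .
\]
Let $|\varphi|\le C_1\Phi$. Where $\rho>1/k$, $W$ is bounded and $\varphi=O(1/k)$. Where $\rho\le1/k$, we have $|W|\lesssim U_i$ and $|\varphi|\lesssim U_i/k$. Since $g'$ is continuous and homogeneous, $|g'(W+\varphi)-g'(W)|\,\Phi\le o(1)\Psi$ in both regions. So the contraction principle applies for a large fixed $C_1$, and the fixed point depends continuously on the parameters.

The same bound shows that the linearization of \eqref{proj}--\eqref{cons} at this solution is injective, and hence invertible. The implicit function theorem gives the $C^1$ dependence.
\end{proof}

\begin{Proposition}\label{propgrad}
Let $F(y,\La,X)=\J_f(u)$, with $u$ as in Lemma \ref{lemnonlin}. For large $k$, $u$ solves $(P_f)$ at every critical point of $F$. Moreover, $\na_yF=\na\Theta(y)+o(1)$ and
\[
\pa_{\La_i}F=\nu\omega\big(\pa_{\La_i}F_0+e_i\big),\qquad\na_{X_i}F=\nu\omega\big(\na_{X_i}F_0+o(\La_i)\big),
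\]
where
\[
F_0=\sum_i\La_iu_y(X_i)-\sum_{i<j}\frac{\La_i\La_j}{|X_i-X_j|^\nu},\qquad\max_i\big(|e_i|+k|e_{i+1}-e_i|\big)=o(1).
\]
\end{Proposition}
\begin{proof}
Differentiating \eqref{cons} and using \eqref{proj}, we obtain the exact identities $\na_yF=b$ and
\begin{equation}\label{exact}
\na_{X_i}F=-\sum_lc_{il}\int Z_{il}\na u,\qquad
\frac\nu2\La_i\pa_{\La_i}F=-\sum_lc_{il}\int Z_{il}\Big(\frac\nu2u+(x-X_i)\cdot\na u\Big).
\end{equation}
Now $\de_i^{\nu/2}u(X_i+\de_i\,\cdot)\to-U$ uniformly on $B_1$. So after rescaling and integrating by parts, the matrix multiplying $(c_{il})_l$ in \eqref{exact} tends to $(\int Z_l\psi_{l'})$. Hence $b=0$ and $c=0$ at a critical point.

Choose $d\asymp1/k$ so that the balls $B_{2d}(X_i)$ are disjoint. Let $B_i=B_d(X_i)$, with outer normal $n$. In $B_i$ we have $\sum_lc_{il}Z_{il}=-\De u-g(u)-\tilde f$, where $\tilde f=f+b\cdot Y$ is bounded in $L^s$. Interior estimates give $|\na\varphi|\lesssim1/\rho$ in $B_i$, and so
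\[
|u|+|x-X_i||\na u|\lesssim\La_i|x-X_i|^{-\nu}\quad\text{in }B_i .
\]
Since $s>N$, we have $\int_{B_i}|\tilde f||x-X_i|^{1-N}=o(1)$. The Poho\v zaev identities on $B_i$ therefore turn \eqref{exact} into
\begin{align}
\na_{X_i}F&=\int_{\pa B_i}\Big(\pa_nu\,\na u-\frac12|\na u|^2n\Big)+o(\La_i),\label{po1}\\
\frac\nu2\La_i\pa_{\La_i}F&=\int_{\pa B_i}\Big(d(\pa_nu)^2-\frac d2|\na u|^2+\frac\nu2u\,\pa_nu\Big)+o(\La_id).\label{po2}
\end{align}
The remainders include the boundary integrals of $|u|^{2^*}$, which are $O(\La_id)$ and $O(\La_id^2)$ respectively.

Put $\tilde\varphi=u-u_y+\sum_j\La_j|x-X_j|^{-\nu}$. Near the chain and outside $\bigcup B_j$, the sum $\sum_j(U_j-\La_j|x-X_j|^{-\nu})$ is $O(1/k)$ in $C^1$. By Lemmas \ref{lempot}(iii) and \ref{lemnonlin}, $|\tilde\varphi|+|\na\tilde\varphi|=o(1)$ there. Let $e_i^0$ be the value of $\tilde\varphi$ at some point of $\pa B_i$. Consecutive points are joined outside $\bigcup B_j$ by paths of length $O(d)$, so $|e_i^0|+k|e^0_{i+1}-e^0_i|=o(1)$.

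On $\pa B_i$ we can now write $u=-\La_i|x-X_i|^{-\nu}+H_i+R_i$, where
\[
H_i(x)=u_y(X_i)+\na u_y(X_i)\cdot(x-X_i)+e_i^0-\sum_{j\ne i}\La_j|x-X_j|^{-\nu}
\]
is harmonic in $B_i$, and $|R_i|+d|\na R_i|=o(d)$. As $|u|+d|\na u|\lesssim1$ on $\pa B_i$, removing $R_i$ changes the integrals in \eqref{po1} and \eqref{po2} by $o(\La_i)$ and $o(\La_id)$. In what remains, only the cross terms between $H_i$ and the pole contribute. By the mean value property they equal $\nu\omega\La_i\na H_i(X_i)$ and $\frac\nu2\nu\omega\La_iH_i(X_i)$. This proves the result, with $e_i=e_i^0+o(1/k)$.
\end{proof}

\section{Existence of infinitely many solutions}
We now show that a regular polygon on $\Sigma$ is a critical point of the model energy, and that it is nondegenerate modulo rotations, uniformly in $k$. The inequality below also appears, as a condition, in \cite{MW}.

\begin{Lemma}\label{lemgamma}
The function $\gamma(\theta)=\sum_{m\ge1}m^{-N}(1-\cos m\theta)$ satisfies $(\nu+1)\gamma\gamma''<\nu(\gamma')^2$ on $(0,\pi]$.
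\end{Lemma}
\begin{proof}
For $0<\theta<\pi$,
\[
-\gamma'''(\theta)=\sum_{m\ge1}\frac{\sin m\theta}{m^{\nu-1}}=\frac1{(\nu-2)!}\int_0^\infty\frac{t^{\nu-2}\sin\theta}{2(\cosh t-\cos\theta)}\,dt>0 .
\]
The function $2\gamma\gamma''-(\gamma')^2$ vanishes at $0$ and has derivative $2\gamma\gamma'''<0$. So it is negative on $(0,\pi]$. Since $\nu+1\le2\nu$, the inequality follows.
\end{proof}

Let $Q_\Sigma$ be the value of $Q$ on $\Sigma$, and let $w_0=Q/Q_\Sigma$. Put $n_j=(0,\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0,\dots,0)$. For $-k/2<m\le k/2$, $m\ne0$, let
\[
D_mx_j=\frac{x_{j+m}-x_j}{\ell_m},\qquad\lambda_m=\frac{\ell_m^{-\nu}}{\sum_{m'}\ell_{m'}^{-\nu}}\lesssim|m|^{-\nu}.
\]
For $w\in C^1(\V)$ and $\zeta=(\alpha_j,h_j)_j\in(\R\times\R^N)^k$, set $a_j=1+\alpha_j$, $x_j=n_j+h_j$ and
\[
\E_w(\zeta)=\frac1k\sum_j\Big(a_jw(x_j)-\frac12\sum_m\lambda_ma_ja_{j+m}|D_mx_j|^{-\nu}\Big).
\]
For a sequence $z_j=\sum_{-k/2<n\le k/2}\hat z_ne^{2\pi ijn/k}$, let $|z|_\sigma^2=\sum_n(1+n^2)^\sigma|\hat z_n|^2$. We apply this to the components of $h_j$ in the frame rotating with $n_j$. For $\sigma=0,1,2$, a fixed frame gives uniformly equivalent norms. Put
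\[
\|\zeta\|_\sigma^2=|\alpha|_\sigma^2+|h|_{\sigma+1}^2,\qquad\sigma=0,1 .
\]
Let $\mathcal H$ be the orthogonal complement of the infinitesimal rotations $(0,Bn_j)_j$, $B\in\mathfrak{so}(N-1)$. Gradients in $\zeta$ are taken in $(\mathcal H,\|\cdot\|_0)$.

\begin{Lemma}\label{lemmodel}
There are $c,C>0$, depending only on $Q$, such that for large $k$ and $\zeta\in\mathcal H$ with $\|\zeta\|_1\le c$,
\[
\|\na\E_w(\zeta)-A\zeta\|_1\le C\big(\|\zeta\|_1^2+\|w-w_0\|_{C^1(\V)}\big).
\]
Here $A$ is selfadjoint for both norms, $\|A\|\le C$, and $A$ has no eigenvalue in $(-c,c)$.
\end{Lemma}
\begin{proof}
The partial derivatives of $k\E_w$ in $a_j$ and $x_j$ are
\begin{align*}
E^a_j&=w(x_j)-\sum_m\lambda_ma_{j+m}|D_mx_j|^{-\nu},\\
E^x_j&=a_j\na w(x_j)+\frac\nu2\sum_m\lambda_mD_m^*\big(a\,a_{\cdot+m}|D_mx|^{-N}D_mx\big)_j .
\end{align*}
Before projection onto $\mathcal H$, the gradient has $\|\cdot\|_1$-norm $(|E^a|_1^2+|E^x|_0^2)^{1/2}$.

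In a fixed frame, the symbol of $D_m$ at frequency $n$ has modulus at most $|n|$. Also $|D_mn_j|=1$. Uniformly in $k$, the norm $|\cdot|_1$ controls the supremum norm and satisfies $|zz'|_1\lesssim|z|_1|z'|_1$. Since $\sum\lambda_m=1$ and $w_0$ is smooth, it follows that $\na\E_{w_0}$ has uniformly bounded first and second derivatives in the norm $\|\cdot\|_1$ near $0$. Replacing $w_0$ by $w$ changes the gradient by $O(\|w-w_0\|_{C^1})$.

At $\zeta=0$ and $w=w_0$ we have $E^a=0$. By symmetry and scaling, $E^x_j=(\pa_rw_0(0,1)+\nu/2)n_j$, which vanishes by Lemma \ref{lemQ}(ii). This proves the estimate, with $A$ the Hessian of $\E_{w_0}|_{\mathcal H}$ at $0$. By cyclic symmetry $A$ preserves each Fourier mode, so it is selfadjoint for both norms.

It remains to show that, along any sequence $k\to\infty$ and any choice of modes $n=n(k)\ge0$, the normalized blocks of $A$ subconverge to a nondegenerate form. Limits pass through the sums over $m$ by dominated convergence.

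\textbf{Case 1:} $n$ is constant. The limit is the $n$-th block of the Hessian of
\[
\frac1{2\pi}\int_0^{2\pi}\Big(a\,w_0(x)-\frac12a^2|\dot x|^{-\nu}\Big)
\]
at $a=1$ and the unit circle. This Hessian is negative definite in $a$. Eliminating $a$ leaves $\frac1{4\pi}\int(w_0^{2/\nu}|\dot x|)^\nu$. The metric $w_0^{4/\nu}dx^2$ is $e^{2L-2L(0,1)}$ times the product metric of $\mathbb H^2\times\mathbb S^{N-2}$. So the second variation is a positive multiple of
\[
\int_0^{2\pi}\Big((\nu-1)\dot h_\parallel^2+\sum_{i=1}^2(\dot h_i^2-\kappa_ih_i^2)+|\dot h_\Sigma|^2-|h_\Sigma|^2\Big).
\]
Here $h_\parallel$ is tangent to the circle, $h_1,h_2$ are the $t$ and $r$ components, and $h_\Sigma$ is normal to the circle within $\Sigma$. By Lemma \ref{lemQ}(ii), the kernel consists exactly of the infinitesimal rotations, which have been removed.

\textbf{Case 2:} $n\to\infty$ and $2\pi n/k\to\theta\in[0,\pi]$. The terms containing $w_0$ and the rotation of the frame are negligible in the norm $\|\cdot\|_0$. With $\sigma_m=D_mn_j\cdot D_mh_j$, the quadratic part of $a_ja_{j+m}|D_mx_j|^{-\nu}$ is
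\[
\alpha_j\alpha_{j+m}-\nu(\alpha_j+\alpha_{j+m})\sigma_m-\frac\nu2|D_mh_j|^2+\frac{\nu(\nu+2)}2\sigma_m^2 .
\]
Write $\hat\alpha_n=\alpha$ and $n\hat h_n=(z_\parallel,z_\perp)$. The amplitude of $\sigma_m$ tends to $z_\parallel(e^{im\theta}-1)/(m\theta)$. The limit form is therefore a positive multiple of
\[
\frac{\nu\gamma}{\theta^2}|z_\perp|^2-\Big(\gamma''|\alpha|^2+\frac{2\nu\gamma'}\theta\operatorname{Re}(i\alpha\bar z_\parallel)+\frac{\nu(\nu+1)\gamma}{\theta^2}|z_\parallel|^2\Big),
\]
extended by continuity to $\theta=0$. The first coefficient is positive. The form in parentheses has determinant $\nu\theta^{-2}((\nu+1)\gamma\gamma''-\nu(\gamma')^2)$. This is negative for $\theta>0$ by Lemma \ref{lemgamma}, and equals $\frac12\nu(1-\nu)\gamma''(0)^2<0$ at $\theta=0$.
\end{proof}

\begin{Proposition}\label{propchain}
There is $\eta_0>0$, depending only on $Q$, with the following property. Suppose that $f\in L^s(\Om)$ and that $(P_f)$ has a solution $u_0$ of minimum type satisfying \eqref{close} for some $T$. Then for every large $k$, $(P_f)$ has a sign-changing solution $u_k$ with $\int|u_k|^{2^*}\gtrsim k$.
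\end{Proposition}
\begin{proof}
Write $\zeta=\zeta_++\zeta_-$ according to the sign of the eigenvalues of $A$. For a small $\e>0$ consider the compact set
\[
\mathcal B=\{(y,R,\zeta):\ |y|\le r_0,\ R\in SO(N-1),\ \zeta\in\mathcal H,\ \|\zeta_\pm\|_1\le\e\}.
\]
We decrease $r_0$ so that \eqref{close} holds for all $u_y$. With $\bar\La=Q_\Sigma/\sum_m\ell_m^{-\nu}$, put
\[
X_j=T(Rx_j),\qquad\La_j=\bar\La\,a_j|T'(Rx_j)|^{\nu/2}.
\]
These parameters satisfy \eqref{adm}, because $a_j$ and $|D_mx_j|$ are close to $1$. So $F$ defines a $C^1$ function $\widetilde F$ near $\mathcal B$. The map $(R,\zeta)\mapsto(\La,X)$ is a submersion for small $\e$. Hence critical points of $\widetilde F$ give solutions of $(P_f)$.

The identity $|Tx-Tz|^2=|T'(x)||T'(z)||x-z|^2$ shows that
\[
\nu\omega F_0=c_k\,\E_w(\zeta),\qquad w=\frac{(T^*u_y)\circ R}{Q_\Sigma},\qquad c_k=\nu\omega k\bar\La Q_\Sigma\asymp k^{1-\nu}.
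\]
Here $\|w-w_0\|_{C^1}\lesssim\eta_0$. By the chain rule, the errors in Proposition \ref{propgrad} change $E^a$ by $o(1)$ in $|\cdot|_1$ and $E^x$ by $o(1)$ in $|\cdot|_0$. Thus
\[
\|c_k^{-1}\na_\zeta\widetilde F-A\zeta\|_1\le C(\e^2+\eta_0)+o(1)\quad\text{on }\mathcal B,
\]
where $C$ depends only on $Q$. Choose $\e$ small, then $\eta_0$ small, then $k$ large. We obtain
\begin{equation}\label{block}
\langle\na_\zeta\widetilde F,\zeta_+\rangle_1>0\ \text{ if }\|\zeta_+\|_1=\e,\qquad\langle\na_\zeta\widetilde F,\zeta_-\rangle_1<0\ \text{ if }\|\zeta_-\|_1=\e .
\end{equation}
The derivatives of $\widetilde F$ in $(R,\zeta)$ are $O(c_k)=o(1)$, and $\na_y\widetilde F=\na\Theta+o(1)$. So, for some constants $C_k$,
\begin{equation}\label{osc}
\widetilde F=C_k+\Theta(y)+o(1)\quad\text{on }\mathcal B .
\end{equation}

We conclude with Wa\.zewski's retraction argument. Suppose that $\widetilde F$ has no critical point in $\mathcal B$. Approximate $-\na\widetilde F$ by a smooth vector field along which $\widetilde F$ decreases at a uniform rate, and which keeps the strict signs given by \eqref{block}. Every orbit starting in the ball $\{(0,\mathrm{Id},\zeta_-):\|\zeta_-\|_1\le\e\}$ then leaves $\mathcal B$ in finite time. It cannot reach $|y|=r_0$, by \eqref{osc}. It cannot reach $\|\zeta_+\|_1=\e$, by \eqref{block}. So it leaves transversally through $\|\zeta_-\|_1=\e$, and the exit point depends continuously on the starting point. Its $\zeta_-$ component defines a retraction of a finite dimensional ball onto its boundary, which is impossible.

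Hence there is a solution $u_k=W+\varphi$. It is close to $u_y$ away from the chain, and $\de_i^{\nu/2}u_k(X_i+\de_i\,\cdot)\to-U$ on $B_1$, uniformly in $i$. So $u_k$ changes sign and $\int|u_k|^{2^*}\gtrsim k$.
\end{proof}

\section{Existence of solutions for large forcing terms}
In this section $N\ge3$.

\begin{Lemma}\label{lemscreen}
Let $0\not\equiv f\in C_c^\infty(\Om)$. There are $v_d\in C_c^\infty(\Om)$ such that, as $d\to0$,
\[
\|\De v_d+g(v_d)+f\|_\infty\to0,\qquad\|v_d\|\to\infty .
\]
\end{Lemma}
\begin{proof}
Let $\mathcal G$ be the $\mathbb Z^N$-periodic function for which $1-\De\mathcal G$ is the sum of the unit Dirac masses on $\mathbb Z^N$. Near $0$,
\[
\mathcal G(z)=\frac{|z|^{-\nu}}{\nu\omega}+\frac{|z|^2}{2N}+H(z)
\]
with $H$ harmonic. We fix the additive constant by $H(0)=0$. The symmetries of the cube then give $H(z)=O(|z|^4)$.

Let $x_j=dj$ and $f_j=f(x_j)$ for $j\in\mathbb Z^N$. Take $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$, and put
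\[
f_d=f+\sum_j\chi\Big(\frac{x-x_j}d\Big)(f_j-f),\qquad v=-d^2f_d\,\mathcal G(x/d).
\]
We have $|f_d-f|\lesssim d$, $|\na f_d|\lesssim1$ and $|\De f_d|\lesssim1/d$, and $f_d$ is constant on each ball $B_{d/4}(x_j)$. Hence $-\De v=f+O(d)$ off the lattice.

We now replace the poles of $v$ by bubbles. Let $Z$ be the radial solution of
\[
-\De Z=pU^{p-1}\Big(Z+\frac{|\xi|^2}{2N}\Big),\qquad Z(0)=0 .
\]
Integrating this equation and using Gronwall's inequality gives $|Z|\lesssim\min\{|\xi|^2,\log(2+|\xi|)\}$ and $|\xi||Z'|+|\xi|^2|Z''|\lesssim1$. For $f_j\ne0$, define $\de_j$ by $c_N\de_j^{\nu/2}=|f_j|d^N/(\nu\omega)$. Then $\de_j=o(d)$ uniformly. Set
\[
v_d=v-\sum_{f_j\ne0}\operatorname{sgn}(f_j)\,\chi\Big(\frac{2(x-x_j)}d\Big)\Big(U_{\de_j,x_j}-\frac{c_N\de_j^{\nu/2}}{|x-x_j|^\nu}+|f_j|\de_j^2Z\Big(\frac{x-x_j}{\de_j}\Big)\Big).
\]
Outside the balls $B_{d/8}(x_j)$ we have $v_d=O(d^2)$, and the $j$-th correction has Laplacian $O((\de_j/d)^2\log(d/\de_j))$. The corrections have disjoint supports, so the error tends to $0$ uniformly there.

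Inside one of these balls, assume without loss of generality that $x_j=0$ and $f_j>0$, and write $U_j=U_{\de_j,0}$. Then $v_d=-U_j-\psi$, where
\[
\psi=f_j\Big(\frac{|x|^2}{2N}+\de_j^2Z(x/\de_j)+d^2H(x/d)\Big)=O(|x|^2).
\]
By the equation for $Z$,
\[
-\De v_d-g(v_d)-f_j=\big[g(U_j+\psi)-U_j^p-pU_j^{p-1}\psi\big]+pf_jd^2U_j^{p-1}H(x/d).
\]
The last term is $O(\de_j^2/d^2)$. Note that $U_j^{p-1}|\psi|\lesssim\min\{1,\de_j^2/|x|^2\}$. For $|x|\ge R\de_j$ the bracket is therefore $O(R^{-2}+d^{2p})$. For $|x|\le R\de_j$ it is $o(1)$, because $\psi/U_j\to0$. Since $R$ is arbitrary, the first assertion follows.

Each ball $B_{\de_j}(x_j)$ contributes a fixed positive amount to $\int|v_d|^{2^*}$, and the number of these balls tends to infinity. Hence $\|v_d\|\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:} Take $\eta_0$ from Proposition \ref{propchain}, and then $e^*$ and $u_0$ from Proposition \ref{propfirst}. If $u_0$ is not isolated, it is a limit of other solutions, and these change sign because $u_0$ does. If $u_0$ is isolated, it is of minimum type, and Proposition \ref{propchain} gives an unbounded sequence of sign-changing solutions. \qed

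\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}:} We begin with two observations.

First, a nondegenerate solution persists under small perturbations of $f$ in $\mathcal X$, and varies continuously in $C^1(\overline\Om)$.

Second, let $u\in C_c^2(\Om)$. Then $tu$ solves the problem with forcing term $-t\De u-g(tu)\in\mathcal X$, which depends continuously on $t$. The linearized operator $-\De-t^{p-1}g'(u)$ has a kernel only for a discrete set of $t>0$. So $tu$ is nondegenerate for all $t\ne1$ close to $1$.

(ii) Let $\mathcal O_n$ be the set of $f\in\mathcal X$ for which $(P_f)$ has a nondegenerate solution of norm greater than $n$. It is open by the first observation. It is dense by Lemma \ref{lemscreen} and the second observation. By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\de$ set.

(i) Let $\eta_0$ be as in Proposition \ref{propchain}. Let $\mathcal O$ be the set of $f\in\mathcal X$ for which $(P_f)$ has a nondegenerate solution satisfying \eqref{close} for some $T$. This set is open, and Proposition \ref{propchain} applies to each of its elements.

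To prove density, take $0\not\equiv f\in C_c^\infty(\Om)$ and $v_d$ from Lemma \ref{lemscreen}. Choose $\chi_1\in C_c^\infty(\Om\setminus\operatorname{supp}v_d)$ equal to $1$ near some point $x_0$, and put
\[
u=v_d+\chi_1\de^{-\nu/2}Q\big((\cdot-x_0)/\de\big).
\]
The added term changes $\De u+g(u)$ by $O(\de^{\nu/2})$ in the supremum norm. For small $\de$ and $Tx=x_0+\de x$, we have $T^*u=Q$ on $\V$. Choose $d$ small, then $\de$ small, then $t\ne1$ close to $1$. The forcing term $-t\De u-g(tu)$ then belongs to $\mathcal O$ and is as close to $f$ as we wish. \qed

\begin{thebibliography}{99}
\bibitem{Ba} A. Bahri, {\it Topological results on a certain class of functionals and application}, J. Funct. Anal. {\bf41} (1981), 397--427.

\bibitem{BB} A. Bahri and H. Berestycki, {\it A perturbation method in critical point theory and applications}, Trans. Amer. Math. Soc. {\bf267} (1981), 1--32.

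\bibitem{BC} A. Bahri and J. M. Coron, {\it On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. {\bf41} (1988), 253--294.

\bibitem{BL} A. Bahri and P. L. Lions, {\it Morse index of some min-max critical points. I. Application to multiplicity results}, Comm. Pure Appl. Math. {\bf41} (1988), 1027--1037.

\bibitem{BE} G. Bianchi and H. Egnell, {\it A note on the Sobolev inequality}, J. Funct. Anal. {\bf100} (1991), 18--24.

\bibitem{BK} H. Brezis and T. Kato, {\it Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. {\bf58} (1979), 137--151.

\bibitem{BN} H. Brezis and L. Nirenberg, {\it A minimization problem with critical exponent and nonzero data}, in Symmetry in Nature, Scuola Norm. Sup. Pisa (1989), 129--140.

\bibitem{CDM} M. Clapp, M. del Pino and M. Musso, {\it Multiple solutions for a non-homogeneous elliptic equation at the critical exponent}, Proc. Roy. Soc. Edinburgh Sect. A {\bf134} (2004), 69--87.

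\bibitem{CKR} M. Clapp, O. Kavian and B. Ruf, {\it Multiple solutions of nonhomogeneous elliptic equations with critical nonlinearity on symmetric domains}, Commun. Contemp. Math. {\bf5} (2003), 147--169.

\bibitem{Co} J. M. Coron, {\it Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I {\bf299} (1984), 209--212.

\bibitem{DMPP} M. del Pino, M. Musso, F. Pacard and A. Pistoia, {\it Large energy entire solutions for the Yamabe equation}, J. Differential Equations {\bf251} (2011), 2568--2597.

\bibitem{DWY} M. del Pino, J. Wei and W. Yao, {\it Intermediate reduction method and infinitely many positive solutions of nonlinear Schr\"odinger equations with non-symmetric potentials}, Calc. Var. Partial Differential Equations {\bf53} (2015), 473--523.

\bibitem{GS} D. Goel and K. Sreenadh, {\it Critical growth elliptic problems involving Hardy-Littlewood-Sobolev critical exponent in non-contractible domains}, arXiv preprint (2019).

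\bibitem{HY} H. He and J. Yang, {\it Positive solutions for critical inhomogeneous elliptic problems in non-contractible domains}, Nonlinear Anal. {\bf70} (2009), 952--973.

\bibitem{Mu} M. Musso, {\it Sign-changing blowing-up solutions for a non-homogeneous elliptic equation at the critical exponent}, J. Fixed Point Theory Appl. {\bf19} (2017), 345--361.

\bibitem{MW} M. Musso and J. Wei, {\it Nondegeneracy of nodal solutions to the critical Yamabe problem}, Comm. Math. Phys. {\bf340} (2015), 1049--1107.

\bibitem{Re} O. Rey, {\it Concentration of solutions to elliptic equations with critical nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf9} (1992), 201--218.

\bibitem{RV} F. Robert and J. V\'etois, {\it Sign-changing blow-up for scalar curvature type equations}, Comm. Partial Differential Equations {\bf38} (2013), 1437--1465.

\bibitem{SGY} Z. Shen, F. Gao and M. Yang, {\it Multiple solutions for nonhomogeneous Choquard equation involving Hardy-Littlewood-Sobolev critical exponent}, Z. Angew. Math. Phys. {\bf68} (2017), 61.

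\bibitem{St} M. Struwe, {\it Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems}, Manuscripta Math. {\bf32} (1980), 335--364.

\bibitem{Ta} G. Tarantello, {\it On nonhomogeneous elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf9} (1992), 281--304.

\bibitem{WY} J. Wei and S. Yan, {\it Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. {\bf258} (2010), 3048--3081.
\end{thebibliography}
\end{document}
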